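\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\begin{document}
\title{Conservation Laws and Optimal Bounds on Isgur--Wise Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the best lower bounds that conservation of probability places on the
baryonic and mesonic Isgur--Wise form factors, at any given slope and recoil.
Conservation of energy in non-forward kinematics is then shown to give
constraints beyond those known from the Lorentz group.
For $\Lambda_b\to\Lambda_c$ it raises the bound on the slope from
$\bar\rho^2\ge0$ to $\bar\rho^2\ge1/4$, and it implies
$|\eta(w)|\le[2/(w+1)]^{1/2}$.
We determine all baryonic form factors compatible with positivity of the two
sum rules.
Finally, an energy-weighted parity sum rule confines both form factors to a
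band around the pole form, and the band closes when the Voloshin bound is
saturated.
Hard gluon and $1/m_Q$ corrections are neglected.
\end{abstract}
\maketitle

When an infinitely heavy quark changes its velocity, the light degrees of
freedom around it remain in their ground state with an amplitude given by an
Isgur--Wise form factor \cite{IW}.
Chow \cite{Chow} read the Bjorken \cite{Bj} and Voloshin \cite{Vol} sum rules
as conservation of probability and energy in this process, and added a sum rule
for parity (see also Ref.~\cite{CP}).
For the baryonic form factor with slope $\bar\rho^2$ he obtained
$\eta(w)\ge\cos(\bar\rho\cosh^{-1}w)$ up to the first zero of the cosine, with
a similar bound for the mesonic form factor $\xi(w)$.

Conservation of probability has since been exploited much further.
Uraltsev \cite{Ur} allowed the initial and final velocities to differ and found
$\rho^2\ge3/4$ for the slope of $\xi$.
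Le Yaouanc, Oliver and Raynal bounded the curvatures \cite{LORc}, and then
expressed all constraints of this type through the unitary representations of
the Lorentz group \cite{LORb,LORm}.
Their results include $|\xi|\le[2/(w+1)]^{3/2}$.
For baryons, however, they allow $\eta\equiv1$, so the absolute bounds have
remained $\bar\rho^2\ge0$ and $|\eta|\le1$.
Conservation of energy has been used in forward kinematics to bound form
factors \cite{Vol,BR}, and energy-weighted sums at finite recoil have been
related to the $1/m_Q$ form factors \cite{JLOR}.

In this paper we first replace the bounds of Ref.~\cite{Chow} by the optimal
ones, using the representations of Refs.~\cite{LORb,LORm} and a convexity
argument.
We then add the fact that excitation energies are nonnegative, which those
representations do not contain.
Together with conservation of angular momentum it gives $\bar\rho^2\ge1/4$ and
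$|\eta|\le[2/(w+1)]^{1/2}$, with no new parameter.
Together with conservation of parity it gives two-sided bounds at every recoil.
As in Refs.~\cite{Chow,LORb,LORm}, we take $m_Q\to\infty$ and neglect hard
gluons, so that the sum rules converge and the slopes are finite.

\section{The Bjorken Sum Rule}
Let $|v\rangle$ be the ground state of the light degrees of freedom for a heavy
quark of velocity $v$.
Let $|n'\rangle$ be the eigenstates at velocity $v'=(1,{\bf 0})$, with
$|0'\rangle=|v'\rangle$.
Sums over $n'$ include the continuum.
We write $w=v\cdot v'=\cosh\alpha$ and $\varphi_{n'}(w)=\langle n'|v\rangle$,
with spins quantized along the boost axis.
The elastic overlap $\varphi=\varphi_{0'}$ and its slope $r=-\varphi'(1)$ are
\begin{equation}
\varphi=\eta,\quad r=\bar\rho^2\quad\text{(baryons)};\qquad
\varphi=\Big(\frac{w+1}{2}\Big)^{1/2}\xi,\quad r=\rho^2-\tfrac14
\quad\text{(mesons)}.
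\end{equation}
If $K$ generates the boost, parity gives
$\varphi=\langle0'|\cos\alpha K|0'\rangle$ and $r=\langle0'|K^2|0'\rangle$.

The non-forward Bjorken sum rule is
\begin{equation}
\sum_{n'}\langle v_f|n'\rangle\langle n'|v_i\rangle=\langle v_f|v_i\rangle .
\label{bj}
\end{equation}
It requires the right-hand side to be a positive kernel, that is, a positive
semidefinite matrix on every finite set of velocities and spins.
By Refs.~\cite{LORb,LORm}, this holds if and only if there is a probability
measure $\nu$ such that
\begin{align}
\eta(w)&=\int_{x\ge-1}d\nu(x)\,\eta_x(w),&
\eta_x(w)&=\frac{1}{\sinh\alpha}\int_0^\alpha d\beta\,\cos(\sqrt x\beta)
=\frac{\sin(\sqrt x\alpha)}{\sqrt x\sinh\alpha},
\label{repb}\\
\xi(w)&=\int_{x\ge0}d\nu(x)\,\xi_x(w),&
\xi_x(w)&=\frac{2}{(w+1)\sinh\alpha}\int_0^\alpha d\beta\,
\cosh\frac\beta2\,\cos(\sqrt x\beta).
\label{repm}
\end{align}
Here $x\ge0$ labels the principal series, $-1<x<0$ the supplementary series
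and $x=-1$ the trivial representation.
With brackets denoting averages over $\nu$, the same references give
\begin{equation}
\bar\rho^2=\frac{1+\langle x\rangle}{3},\qquad
\rho^2=\frac34+\frac{\langle x\rangle}{3},\qquad
(-1)^n\eta^{(n)}(1)=\frac{\big\langle\prod_{j=1}^n(j^2+x)\big\rangle}{(2n+1)!!}.
\label{mom}
\end{equation}

The best lower bound at fixed slope and fixed $\alpha>0$ is therefore the
infimum of $\langle F\rangle$ at fixed $\langle x\rangle$, where
\begin{equation}
F(x)=\int_0^\alpha d\beta\,\omega(\beta)\cos(\sqrt x\beta),\qquad
\omega=1\ \text{ or }\ \cosh(\beta/2).
\end{equation}
We show that $F$ is convex up to its first minimum and that this minimum is
global.
Put $k=\sqrt x$ and $g(z)=\sin z-z\cos z$.
The function $g$ is positive on $(0,z_0)$ and negative on $(z_0,2\pi]$, where
$z_0\simeq4.493$.
We have
\begin{equation}
F'(x)=-\frac1{2k}\int_0^\alpha d\beta\,\omega\,\beta\sin k\beta,\qquad
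F''(x)=\frac1{4k^3}\int_0^\alpha d\beta\,\omega\,\beta\,g(k\beta).
\end{equation}
Thus $F$ is decreasing for $k\alpha\le\pi$ and strictly convex for
$k\alpha\le z_0$.
Both properties also hold for $x\le0$, where $F$ is a power series in $-x$ with
positive coefficients.
For $\pi\le k\alpha\le2\pi$ we have
$[\omega(\beta)-\omega(\pi/k)]\sin k\beta\le0$ on the range of integration,
because $\omega$ is nondecreasing.
Hence
\begin{equation}
F'(x)\ge-\frac{\omega(\pi/k)}{2k^3}\,g(k\alpha)\ge0
\qquad(z_0\le k\alpha\le2\pi).
\end{equation}
So $F'$ has exactly one zero $x_*=k_*^2$ with $\pi<k_*\alpha\le z_0$, and $x_*$
minimizes $F$ on $x\le(2\pi/\alpha)^2$.

To cover larger $x$, write $F=A(k)\sin(k\alpha+\delta)$ with
$0\le\delta<\pi/2$.
For baryons $A=1/k$ and $\delta=0$.
For mesons
\begin{equation}
A^2=\frac{\cosh^2(\alpha/2)}{q}-\frac1{4q^2},\qquad
\tan\delta=\frac{\tanh(\alpha/2)}{2k},\qquad q=k^2+\tfrac14 .
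\end{equation}
In both cases $A$ decreases for $k\alpha\ge\pi$; for mesons this follows from
$q\cosh^2(\alpha/2)\ge k^2\alpha^2/4>1/2$.
The sine equals $-1$ at some $k_1$ with $\pi<k_1\alpha\le3\pi/2$, and for
$k\ge k_1$ we get $F\ge-A(k_1)=F(k_1^2)$.
The minimum at $x_*$ is therefore global.

It follows that $F(\min(x,x_*))$ is convex and nowhere exceeds $F(x)$.
Jensen's inequality gives $\langle F\rangle\ge F(\min(\langle x\rangle,x_*))$.
For baryons $k_*=z_0/\alpha$, and we obtain for all $w$
\begin{equation}
\eta(w)\ge\frac{\sin k\alpha}{k\sinh\alpha},\qquad
k^2=\min\Big(3\bar\rho^2-1,\ \frac{z_0^2}{\alpha^2}\Big),
\label{lbb}
\end{equation}
where $k$ may be imaginary.
For mesons,
\begin{equation}
\xi(w)\ge\frac{\sinh(\alpha/2)\cos k\alpha+2k\cosh(\alpha/2)\sin k\alpha}
{(k^2+\frac14)(w+1)\sinh\alpha},\qquad
k^2=\min\big(3\rho^2-\tfrac94,\ k_*^2\big).
\label{lbm}
\end{equation}

No better bounds follow from Eq.~(\ref{bj}).
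If $\langle x\rangle\le x_*$, equality holds when $\nu$ is concentrated at one
point.
Otherwise it is approached as $\epsilon\to0$ by putting weight $1-\epsilon$ at
$x_*$ and weight $\epsilon$ at $x_*+(\langle x\rangle-x_*)/\epsilon$.
The irreducible functions were already known to minimize the curvature at zero
recoil \cite{LORb,LORm}.
Equations (\ref{lbb}) and (\ref{lbm}) show how far they minimize the form
factor itself, and what replaces them afterwards.

The bound of Ref.~\cite{Chow} is $\varphi\ge\cos(\sqrt r\alpha)$ for
$\sqrt r\alpha\le\pi/2$.
Beyond that range it is set to zero by assuming that $\varphi$ has no node,
which we do not assume.
Within that range $k^2\alpha^2<\pi^2$, so our bounds are attained by allowed
form factors of the same slope and are at least as strong.
For baryons the coefficient of $(w-1)^2$ rises from
$\frac16(\bar\rho^2+\bar\rho^4)$ to $\frac3{10}(\bar\rho^2+\bar\rho^4)$.
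At $\bar\rho^2=5/3$ and $w=1.4$, for example, the bound rises from $0.44$ to
$0.50$.

\section{The Voloshin Sum Rule}
Further progress requires the Voloshin sum rule for $v_i\ne v_f$, which we
derive by standard methods.
Let $\Lambda>0$ be the difference between the mass of the ground state hadron
and $m_Q$, in the sector considered.
Let ${\cal E}$ be the excitation energy at velocity $v'$, with eigenvalues
$E_{n'}\ge0$ and $E_{0'}=0$.
We write $w_i=v_i\cdot v'$, $w_f=v_f\cdot v'$ and $w_{if}=v_i\cdot v_f$.

Between the ground state hadron $X^0(v_i)$ and the hadron $X^{n'}(v')$, the
derivative $i\partial$ of the current $\bar h_{v'}\Gamma h_{v_i}$ gives the
factor $\Lambda v_i-(\Lambda+E_{n'})v'$.
Contracting with $v'$ and using $v'\cdot D\,h_{v'}=0$, we find
\begin{equation}
(\Lambda+E_{n'})\langle X^{n'}|\bar h_{v'}\Gamma h_{v_i}|X^0\rangle
=v'_\mu\langle X^{n'}|\bar h_{v'}\Gamma(\Lambda v_i-iD)^\mu h_{v_i}|X^0\rangle .
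\end{equation}
Multiply by $\langle X^0(v_f)|\bar h_{v_f}\Gamma'h_{v'}|X^{n'}\rangle$ and sum
over the intermediate states.
As in the derivation of Eq.~(\ref{bj}), closure replaces $h_{v'}\bar h_{v'}$ by
$(1+\gamma\cdot v')/2$.
The heavy quark spinors are common to both sides, and removing them leaves
\begin{equation}
\langle v_f|\Lambda+{\cal E}|v_i\rangle=v'\cdot p(v_f,v_i).
\label{lin}
\end{equation}
The vector $p^\mu$ comes from the ground state matrix element of
$\bar h_{v_f}(\Lambda v_i-iD)^\mu h_{v_i}$, so it does not depend on $v'$.
The choices $v'=v_i$ and $v'=v_f$ then give
\begin{equation}
v_i\cdot p=v_f\cdot p=\Lambda\langle v_f|v_i\rangle .
\label{ends}
\end{equation}

For baryons the light degrees of freedom have no spin, and $p$ is a combination
of $v_i$ and $v_f$.
Equation (\ref{ends}) fixes $p=\Lambda\eta(w_{if})(v_i+v_f)/(1+w_{if})$, in
agreement with the matrix element of $iD^\mu$ in Ref.~\cite{GGW}.
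Hence
\begin{equation}
\sum_{n'}E_{n'}\langle v_f|n'\rangle\langle n'|v_i\rangle
=\Lambda\Big(\frac{w_i+w_f}{1+w_{if}}-1\Big)\eta(w_{if}).
\label{vol}
\end{equation}
Since $E_{n'}\ge0$, the right-hand side must be a positive kernel.
This condition on $\eta$ does not depend on the value of $\Lambda$.

For mesons $p$ involves a second form factor, which drops out for collinear
velocities.
Let $v_f$ and $v_i$ have rapidities $\alpha\ne\beta$ along one axis, and write
$|\alpha\rangle=e^{i\alpha K}|0'\rangle$.
Then $v'=(v_i\sinh\alpha-v_f\sinh\beta)/\sinh(\alpha-\beta)$, and
Eqs.~(\ref{lin}) and (\ref{ends}) give, in both sectors,
\begin{equation}
\langle\alpha|{\cal E}|\beta\rangle
=2\Lambda\,\frac{\sinh(\alpha/2)\sinh(\beta/2)}{\cosh[(\alpha-\beta)/2]}\;
\varphi\big(\cosh(\alpha-\beta)\big).
\label{col}
\end{equation}
This also holds at $\alpha=\beta$, where parity forces $p=\Lambda v_i$.
It then reads $\sum E_{n'}|\varphi_{n'}|^2=\Lambda(w-1)$, which is the relation
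$k(w)=w$ assumed in Ref.~\cite{Chow}.

\section{The Angular Momentum Sum Rule}
This section concerns baryons.
Set $w_i=w_f=w$ and average over the directions of $v_i$ and $v_f$.
This projects onto states of zero angular momentum, namely the ground state and
its $0^+$ excitations.
We mark sums over these states by $S$.
Under the average, $w_{if}$ is uniformly distributed between $1$ and
$W=2w^2-1=\cosh2\alpha$.
Equations (\ref{bj}) and (\ref{vol}) become
\begin{align}
\sum_{n'}^S|\varphi_{n'}(w)|^2&=\frac1{W-1}\int_1^Wdy\,\eta(y)
=\int d\nu(x)\,\eta_x(w)^2,
\label{s0}\\
\sum_{n'}^SE_{n'}|\varphi_{n'}(w)|^2&=\frac{\Lambda}{W-1}\int_1^Wdy\,
\Big(\frac{2w}{1+y}-1\Big)\eta(y).
\label{s1}
\end{align}
The last form in Eq.~(\ref{s0}) uses
$\int_1^Wdy\,\eta_x=2\sin^2(\sqrt x\alpha)/x$ and $W-1=2\sinh^2\alpha$.

The left-hand side of Eq.~(\ref{s1}) is nonnegative, and $\eta\le1$.
Therefore
\begin{equation}
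\int d\nu(x)\,\eta_x(w)^2\le\frac{2w}{W-1}\int_1^W\frac{dy}{1+y}
=\frac{2w\ln w}{\sinh^2\alpha}.
\end{equation}
For $x\le-\kappa^2$ we have $\eta_x\ge\sinh(\kappa\alpha)/(\kappa\sinh\alpha)$,
so
\begin{equation}
\nu\big([-1,-\kappa^2]\big)\le\frac{2\kappa^2w\ln w}{\sinh^2\kappa\alpha}.
\end{equation}
If $\kappa>1/2$, the right-hand side tends to zero as $\alpha\to\infty$.
We conclude that
\begin{equation}
\nu\ \text{is supported on}\ x\ge-\tfrac14 .
\label{supp}
\end{equation}
The trivial representation and part of the supplementary series are thus
absent.

For $x\ge-1/4$ we have $|\eta_x|\le\eta_{-1/4}=1/\cosh(\alpha/2)$.
Together with Eq.~(\ref{mom}) this gives
\begin{equation}
\bar\rho^2\ge\frac14,\qquad
(-1)^n\eta^{(n)}(1)\ge\frac{(2n-1)!!}{4^n},\qquad
|\eta(w)|\le\Big(\frac2{w+1}\Big)^{1/2}.
\label{abs}
\end{equation}
The corresponding right-hand sides allowed by Refs.~\cite{LORc,LORb} are $0$,
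$0$ and $1$.
The value $1/4$ does appear in Ref.~\cite{LORb}, as the condition for the
particular ansatz $[2/(w+1)]^{2\bar\rho^2}$ to be consistent.
Here it applies to every $\eta$.
For instance, the functions $\eta_x$ with $x<-1/4$ pass all the tests of that
paper and are now excluded.
If $\bar\rho^2=1/4$, then $\nu$ is concentrated at $x=-1/4$, which is
Majorana's integer spin representation \cite{Maj}, and all of Eq.~(\ref{abs})
is saturated.

The slope bound can also be seen without going to large recoil.
With $\epsilon=w-1$, we have to leading order
\begin{equation}
\int_1^Wdy\,(2w-1-y)=-4\epsilon^3,\qquad
\int_1^Wdy\,(2w-1-y)(y-1)=-\tfrac{16}3\epsilon^3 .
\end{equation}
Inserting $\eta(y)/(1+y)=\frac12-\frac12(\bar\rho^2+\frac12)(y-1)+o(y-1)$ into
Eq.~(\ref{s1}) gives
\begin{equation}
\lim_{w\to1}\sum_{n'}^SE_{n'}\frac{|\varphi_{n'}(w)|^2}{(w-1)^2}
=\frac23\Lambda\Big(\bar\rho^2-\frac14\Big).
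\label{mono}
\end{equation}
This resembles the energy-weighted monopole sum rule of nuclear physics.
The excess of $\bar\rho^2$ over $1/4$ measures the energy that goes into radial
excitations.

We next prove the converse of Eq.~(\ref{supp}), so that the higher partial
waves add nothing.
It suffices to show that Eq.~(\ref{vol}) is a positive kernel for each
$\eta=\eta_x$ with $x\ge-1/4$.
Fix finitely many velocities $v_a$ and real numbers $c_a$, and define
\begin{equation}
G(z)=\sum_{a,b}c_ac_b\Big(\frac{w_a+w_b}{1+w_{ab}}-1\Big)\psi_z(w_{ab}),\qquad
\psi_z(w)=\eta_{-z^2}(w)=\frac{\sinh z\alpha}{z\sinh\alpha}.
\end{equation}
The function $G$ is even, analytic and bounded in the strip
$|{\rm Re}\,z|\le1/2$.
The values $x\ge-1/4$ correspond to the real and imaginary $z$ in this strip,
where $G$ is real.
By the maximum principle for bounded harmonic functions in a strip, it is
enough to prove ${\rm Re}\,G\ge0$ on the line ${\rm Re}\,z=1/2$.

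We use the standard plane waves on the velocity hyperboloid \cite{Hel}.
Let $\ell=(1,{\bf n})$ with $|{\bf n}|=1$, and let $\int_{\bf n}$ denote the
average over ${\bf n}$.
This average is Lorentz invariant on functions homogeneous of degree $-2$ in
$\ell$.
Evaluation in the rest frame of $v_a$ gives
\begin{equation}
\int_{\bf n}(v_a\cdot\ell)^{-1+z}(v_b\cdot\ell)^{-1-z}=\psi_z(w_{ab}).
\label{pw}
\end{equation}
On the line ${\rm Re}\,z=1/2$, the integrand of
$V^\mu=\int_{\bf n}\ell^\mu(v_a\cdot\ell)^{-1-z^*}(v_b\cdot\ell)^{-1-z}$
also has degree $-2$.
So $V$ is a combination of $v_a$ and $v_b$, and Eq.~(\ref{pw}) gives
$v_a\cdot V=\psi_z$ and $v_b\cdot V=\psi_z^*$.
Hence ${\rm Re}\,V=(v_a+v_b)\,{\rm Re}\,\psi_z/(1+w_{ab})$.
Since $v'\cdot\ell=1$, we obtain on this line
\begin{equation}
{\rm Re}\,G(z)=\int_{\bf n}|\Phi_z|^2-{\rm Re}\int_{\bf n}\Phi_{-z}\Phi_z,
\qquad \Phi_z({\bf n})=\sum_ac_a(v_a\cdot\ell)^{-1-z}.
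\label{reg}
\end{equation}
Rodrigues' formula and the substitution $e^\beta=\cosh\alpha-t\sinh\alpha$
give the partial waves of each term of $\Phi_z$:
\begin{equation}
\int_{-1}^1\frac{dt\,P_l(t)}{(\cosh\alpha-t\sinh\alpha)^{1+z}}
=\frac{\prod_{j=1}^l(j+z)}{l!\,\sinh^{l+1}\alpha}
\int_{-\alpha}^{\alpha}d\beta\,(\cosh\alpha-\cosh\beta)^le^{-z\beta}.
\end{equation}
The last integral is even in $z$.
The $l$th partial wave of $\Phi_{-z}$ is therefore that of $\Phi_z$ multiplied
by $\prod_{j=1}^l(j-z)/(j+z)$, whose modulus is at most one for
${\rm Re}\,z\ge0$.
Thus $\int_{\bf n}|\Phi_{-z}|^2\le\int_{\bf n}|\Phi_z|^2$, and
Eq.~(\ref{reg}) is nonnegative by the Schwarz inequality.

We have shown that {\it Eqs.~(\ref{bj}) and (\ref{vol}) are both positive
kernels if and only if $\eta$ is an average of the functions $\eta_x$ with
$x\ge-1/4$.}
In particular Eq.~(\ref{abs}) is optimal under these two conditions, and
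Eq.~(\ref{lbb}) remains optimal for every allowed slope.

The same sum rules also limit how far $\eta$ can lie above its lower bound.
Suppose that the excited states with the parity of the ground state have
$E_{n'}\ge\Delta_+>0$.
By Eq.~(\ref{s0}), the total probability of the $0^+$ excitations is the
variance of $\eta_x(w)$ under $\nu$.
This variance is
$\frac12\iint d\nu(x)\,d\nu(x')\,(\eta_x-\eta_{x'})^2$, and
$(\eta_x-\eta_{x'})/(w-1)\to(x'-x)/3$ as $w\to1$.
Fatou's lemma and Eq.~(\ref{mono}) then give
\begin{equation}
\langle x^2\rangle-\langle x\rangle^2
\le\frac{6\Lambda}{\Delta_+}\Big(\bar\rho^2-\frac14\Big).
\label{var}
\end{equation}
By Eq.~(\ref{mom}), the known lower bound on the curvature \cite{LORc} acquires
an upper counterpart,
\begin{equation}
0\le\eta''(1)-\frac35(\bar\rho^2+\bar\rho^4)
\le\frac{2\Lambda}{5\Delta_+}\Big(\bar\rho^2-\frac14\Big).
\label{curv}
\end{equation}
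At finite recoil we use, for $x\ge-1/4$,
\begin{equation}
\frac{\partial^2\eta_x}{\partial x^2}
=\frac{\alpha^5}{32\sinh\alpha}\int_0^1dt\,(1-t^2)^2\cos(\sqrt x\alpha t)
\le\frac{\alpha^5}{120\sinh(\alpha/2)}.
\end{equation}
Taylor's theorem about $\langle x\rangle=3\bar\rho^2-1$, together with
Eq.~(\ref{var}), yields for all $w$
\begin{equation}
\eta(w)\le\eta_{3\bar\rho^2-1}(w)
+\frac{\Lambda}{\Delta_+}\Big(\bar\rho^2-\frac14\Big)
\frac{\alpha^5}{40\sinh(\alpha/2)}.
\label{ub}
\end{equation}
In the earlier example with $\bar\rho^2=5/3$, Eqs.~(\ref{lbb}) and (\ref{ub})
give $0.503\le\eta(1.4)\le0.504+0.039\,\Lambda/\Delta_+$.

\section{The Parity Sum Rule}
We now treat baryons and mesons together.
Suppose that the states of parity opposite to the ground state have
$E_{n'}\ge\Delta_->0$.
The threshold $\Delta_+$ is defined as before, but may now vanish.

The state $|\alpha\rangle$ splits into
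$|c_\alpha\rangle=\cos\alpha K|0'\rangle$, which has the parity of the ground
state, and $|s_\alpha\rangle=\sin\alpha K|0'\rangle$, which has the opposite
parity.
Let $R$ be the total probability of the excited states in $|c_\alpha\rangle$.
The parity sum rule of Ref.~\cite{Chow} is
\begin{equation}
\varphi(W)=2\varphi^2-1+2R,
\label{par}
\end{equation}
where $\varphi$ without an argument means $\varphi(w)$.
Only $R\ge0$ was used there.
Equation (\ref{col}) supplies the energies of the two parts,
\begin{align}
\langle c_\alpha|{\cal E}|c_\alpha\rangle
&=\frac{\Lambda(w-1)}2\Big(1-\frac{\varphi(W)}w\Big),
\label{even}\\
\langle s_\beta|{\cal E}|s_\alpha\rangle
&=\Lambda\sinh\frac\alpha2\sinh\frac\beta2\,
\sum_\pm\frac{\varphi(\cosh(\alpha\pm\beta))}{\cosh[(\alpha\pm\beta)/2]} .
\label{odd}
\end{align}
The left-hand side of Eq.~(\ref{even}) is at least $\Delta_+R$.
Eliminating $\varphi(W)$ with Eq.~(\ref{par}), we get an upper bound on $R$,
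\begin{equation}
2R\le\frac{\Lambda(w-1)\,Y}{\Delta_+w+\Lambda(w-1)},\qquad Y=w+1-2\varphi^2 .
\label{Rb}
\end{equation}

In the opposite parity sector, let
$|u\rangle=K|0'\rangle=\lim_{\beta\to0}|s_\beta\rangle/\beta$ and
$T=\tanh(\alpha/2)$.
Taking this limit in the overlaps and in Eq.~(\ref{odd}) gives
\begin{equation}
\langle u|u\rangle=r,\quad
\langle u|s_\alpha\rangle=-\varphi'(w)\sinh\alpha,\quad
\langle u|{\cal E}|u\rangle=\frac\Lambda2,\quad
\langle u|{\cal E}|s_\alpha\rangle=\Lambda T\varphi .
\end{equation}
The form ${\cal E}/\Delta_--1$ is nonnegative in this sector, and remains so
in the limit.
Its value on $|u\rangle$ is
\begin{equation}
d=\frac{\Lambda}{2\Delta_-}-r\ge0,
\end{equation}
the distance of the slope from the Voloshin bound \cite{Vol}.
For $|f\rangle=|s_\alpha\rangle-2T\varphi|u\rangle$ we have
$\langle u|{\cal E}|f\rangle=0$ and, by Eqs.~(\ref{par}) and (\ref{odd}),
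\begin{align}
\langle u|f\rangle&=-T\big[(w+1)\varphi'+2r\varphi\big],\\
\langle f|{\cal E}|f\rangle&=\frac{\Lambda T^2}{2w}\big[(w-1)Y+2(w+1)R\big].
\end{align}
The Schwarz inequalities for the ordinary scalar product and for
${\cal E}/\Delta_--1$ read
\begin{equation}
\langle u|f\rangle^2\le r\langle f|f\rangle,\qquad
\langle u|f\rangle^2\le d\,\Big(\frac{\langle f|{\cal E}|f\rangle}{\Delta_-}
-\langle f|f\rangle\Big).
\end{equation}
Multiply the first by $d$ and the second by $r$, and add them.
Since $r+d=\Lambda/2\Delta_-$, the result is
$\langle u|f\rangle^2\le2rd\,\langle f|{\cal E}|f\rangle/\Lambda$.
With Eq.~(\ref{Rb}) this becomes
\begin{equation}
\big[(w+1)\varphi'+2r\varphi\big]^2\le
rd\,\frac{(\Delta_++2\Lambda)(w-1)}{\Delta_+w+\Lambda(w-1)}\,
\big(w+1-2\varphi^2\big).
\label{ode}
\end{equation}
The second kinematic point $W$ has dropped out.

To integrate this inequality, note that
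$1-\varphi^2\le2(1-\varphi)\le r\alpha^2\le2r(w-1)$, so that
$Y\le(4r+1)(w-1)$.
The bracket on the left of Eq.~(\ref{ode}) is $(w+1)^{1-2r}$ times the
derivative of $(w+1)^{2r}\varphi$.
Hence, for all $w$,
\begin{equation}
\Big|\varphi(w)-\Big(\frac2{w+1}\Big)^{2r}\Big|\le
\int_1^wdy\,\Big(\frac{y+1}{w+1}\Big)^{2r}\,\frac{y-1}{y+1}
\left[\frac{r(4r+1)(\Delta_++2\Lambda)\,d}{\Delta_+y+\Lambda(y-1)}\right]^{1/2}.
\label{band}
\end{equation}
When $\Delta_+>0$, a simpler but weaker form is
\begin{equation}
\Big|\eta(w)-\Big(\frac2{w+1}\Big)^{2\bar\rho^2}\Big|\le\frac C4(w-1)^2,\qquad
\Big|\xi(w)-\Big(\frac2{w+1}\Big)^{2\rho^2}\Big|\le\frac C4(w-1)^2,
\label{band2}
\end{equation}
where $C^2=r(4r+1)(1+2\Lambda/\Delta_+)\,d$ is evaluated in the respective
sector.

In particular, {\it if the Voloshin bound is saturated, the form factor equals
the pole form at every recoil.}
By Eq.~(\ref{band}) this holds even when $\Delta_+=0$.
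It is a relativistic analog of the fact that only the Gaussian has a
Poincar\'e constant equal to its variance, and of the stability of that
statement \cite{BU}.

For comparison, the forward sum rules \cite{Vol,BR} give
$1-(w-1)\Lambda/\Delta\le\varphi^2\le1$ in the present limit, with
$\Delta=\min(\Delta_+,\Delta_-)$.
That band opens at first order in $w-1$ and does not close at $d=0$.
Equation (\ref{band2}) also improves the curvature bounds
$\eta''(1)\ge\frac35(\bar\rho^2+\bar\rho^4)$ and
$\xi''(1)\ge\frac15(4\rho^2+3\rho^4)$ of Ref.~\cite{LORc}.
The pole form has curvature $\rho^4+\rho^2/2$, so the improvement occurs when
$C<\frac45\bar\rho^2(\bar\rho^2-\frac14)$ and
$C<\frac45\rho^2(\rho^2-\frac34)$ respectively.

Finally, the case $d=0$ is consistent with the sum rules.
Take $\eta=[2/(w+1)]^N$ with $N\ge1/2$.
Let $\theta$ be the angle between ${\bf v}_i$ and ${\bf v}_f$, and let
$t=\tanh(\alpha_i/2)\tanh(\alpha_f/2)$.
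Then
\begin{gather}
\frac{\eta(w_{if})}{\eta(w_i)\eta(w_f)}=(1-2t\cos\theta+t^2)^{-N}
=\sum_{n\ge0}t^nC_n^{N}(\cos\theta),
\label{geg}\\
\frac{w_i+w_f}{1+w_{if}}-1=\frac{2t(\cos\theta-t)}{1-2t\cos\theta+t^2}.
\end{gather}
For $N\ge1/2$ the Gegenbauer polynomial $C_n^N$ is a nonnegative combination of
$P_n,P_{n-2},\dots$, so the $n$th term describes states of parity $(-1)^n$.
Applying $t\,\partial/\partial t$ to Eq.~(\ref{geg}) shows that
Eq.~(\ref{vol}) holds if these states have energy $n\Lambda/N$.
Thus $\bar\rho^2=N/2$, $\Delta_-=\Lambda/N$ and $\Delta_+=2\Lambda/N$.
This spectrum has $d=0$ and attains the upper bound in Eq.~(\ref{curv}).
For $N=1/2$ it also attains Eq.~(\ref{abs}).

\bigskip
To summarize, conservation of probability gives the optimal lower bounds
(\ref{lbb}) and (\ref{lbm}).
Conservation of energy adds the parameter-free results (\ref{supp}) and
(\ref{abs}), and, once the thresholds are specified, the bounds (\ref{ub}) and
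(\ref{band}).
We do not claim that Eq.~(\ref{ub}), or Eq.~(\ref{band}) for $d>0$, is optimal.
The thresholds $\Delta_\pm$ include the continuum, and replacing them by
resonance masses would be a further approximation.
A comparison with data would also need the $1/m_Q$ and radiative corrections.
The latter are known for the earlier sum rules, and are sizable for the
Voloshin bound \cite{rad}; they have not been computed here.

\begin{thebibliography}{99}
\bibitem{IW} N. Isgur and M. B. Wise, Phys. Lett. B {\bf 232}, 113 (1989);
{\bf 237}, 527 (1990).
\bibitem{Chow} C.-K. Chow, {\it Conservation Laws and Sum Rules in the Heavy
Quark Limit}, hep-ph/9410349.
\bibitem{Bj} J. D. Bjorken, SLAC-PUB-5278 (1990); N. Isgur and M. B. Wise,
Phys. Rev. D {\bf 43}, 819 (1991); N. Isgur, M. B. Wise and M. Youssefmir,
Phys. Lett. B {\bf 254}, 215 (1991).
\bibitem{Vol} M. B. Voloshin, Phys. Rev. D {\bf 46}, 3062 (1992).
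\bibitem{CP} C.-K. Chow and D. Pirjol, hep-ph/9508412.
\bibitem{Ur} N. Uraltsev, Phys. Lett. B {\bf 501}, 86 (2001).
\bibitem{LORc} A. Le Yaouanc, L. Oliver and J.-C. Raynal, hep-ph/0307197;
arXiv:0808.2983.
\bibitem{LORb} A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:0904.1942.
\bibitem{LORm} A. Le Yaouanc, L. Oliver and J.-C. Raynal, Phys. Rev. D
{\bf 90}, 114016 (2014), arXiv:1407.1001.
\bibitem{BR} C. G. Boyd and I. Z. Rothstein, Phys. Lett. B {\bf 395}, 96
(1997); C.-W. Chiang, hep-ph/9907557.
\bibitem{JLOR} F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal,
hep-ph/0407176.
\bibitem{GGW} H. Georgi, B. Grinstein and M. B. Wise, Phys. Lett. B {\bf 252},
456 (1990).
\bibitem{Maj} E. Majorana, Nuovo Cimento {\bf 9}, 335 (1932).
\bibitem{Hel} S. Helgason, {\it Groups and Geometric Analysis} (Academic Press,
1984).
\bibitem{BU} A. A. Borovkov and S. A. Utev, Theory Probab. Appl. {\bf 28}, 219
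(1984); T. A. Courtade, M. Fathi and A. Pananjady, Ann. Inst. H. Poincar\'e
Probab. Statist. {\bf 55}, 777 (2019).
\bibitem{rad} C. G. Boyd, Z. Ligeti, I. Z. Rothstein and M. B. Wise,
hep-ph/9610518; M. P. Dorsten, hep-ph/0310025.
\end{thebibliography}
\end{document}
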